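\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\Af}{\mathbb A_{\rm fin}}
\newcommand{\frkJ}{\mathfrak J}
\newcommand{\frkT}{\mathfrak T}
\newcommand{\frko}{\mathfrak o}
\newcommand{\frkz}{\mathfrak z}
\newcommand{\calm}{\mathcal M}
\newcommand{\calu}{\mathcal U}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Sym}{\mathrm{Sym}^2\pi_f}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Parseval's identity and the Ikeda type lift]
{Parseval's identity and the period of the Ikeda type lift for $E_{7,3}$}
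\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katsurada, Kim and Yamauchi expressed the Petersson norm of the Ikeda type lift for $E_{7,3}$
through three values of a symmetric square $L$-function. We give a short proof of their formula.
Each Euler factor of the Rankin--Selberg series is needed at only one point, and Parseval's
identity evaluates it there. No local densities, no explicit formula for the Siegel series of a
nonsingular element, and no computer algebra are used. We also correct the rational constant
in the formula by a factor of $14$.
\end{abstract}

\maketitle

\section{Introduction}

When an elliptic cusp form is lifted to a larger group, one would like to describe the period
(the Petersson norm) of the lift by invariants of the original form. Algebraicity results of this
kind are due to Furusawa \cite{Fu} for the Saito--Kurokawa lift and to Choie and Kohnen \cite{CK}
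for the Duke--Imamoglu--Ikeda lift. Exact formulas were proved by Katsurada and Kawamura \cite{KK}
in the symplectic case and by Katsurada \cite{Kat} in the Hermitian case. Higashitani \cite{Hi}
has recently treated Hermitian lifts over totally real fields. These proofs of exact formulas
evaluate the Euler factors of a Rankin--Selberg series by means of local densities.

Let $\mathbf G$ be Baily's group of type $E_{7,3}$ and $\Gamma=\mathbf G(\ZZ)$ (cf.\ \cite{Bai}).
Fix an integer $k\ge 10$ and a normalized Hecke eigenform $f\in S_{2k-8}(SL_2(\ZZ))$, with cuspidal
representation $\pi_f$. Kim and Yamauchi \cite{KY} attached to $f$ a cusp form $F_f$ of weight
$2k$ for $\Gamma$, the Ikeda type lift. Our aim is a simple proof of the following formula of
Katsurada, Kim and Yamauchi \cite[Theorem 1.1]{KKY}.

\begin{theorem}\label{th.main}
With the Petersson norm normalized as in \eqref{petersson},
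\[
\langle F_f,F_f\rangle=\gamma_k^*\,\pi^{-6k-3}\prod_{i=1}^3L(4i-3,\Sym),
\]
where
\[
\gamma_k^*=\frac{691\,(2k-1)!\,(2k-5)!\,(2k-9)!}{2^{12k-8}\cdot3^3\cdot5\cdot7\cdot13}.
\]
\end{theorem}

The measure in \eqref{petersson} is the one used in the computations of \cite{KKY}, but the
constant printed there is $\gamma_k=\gamma_k^*/14$. The difference comes from a numerical slip in
the residue of an Eisenstein series, which we locate in Remark \ref{rem.constant}. It does not
affect the following consequence, also due to \cite{KKY}. Let $K_f$ be the Hecke field of $f$.
Zagier \cite{Z} showed that $L(r,\Sym)\in\pi^{2r+2k-9}\langle f,f\rangle K_f$ for odd $r$ with
$1\le r\le 2k-9$. Taking $r=1,5,9$ gives

\begin{corollary}
$\langle F_f,F_f\rangle/\langle f,f\rangle^3\in K_f$.
\end{corollary}

From \cite{KK} and \cite{KKY} we keep the plan of reading the period from the residue of a
Rankin--Selberg series with an Euler product $\prod_pH_p(p^{2k-s})$. In \cite{KKY} the whole power
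series $H_p(t)$ is determined. This requires the local density of every nonsingular element of the
exceptional Jordan algebra, an eight-term form of Karel's explicit formula for the Siegel series,
and the summation of $64$ rational functions by computer.

We replace all of this by two observations. First, $H_p(1)$ is essentially the mean square of the
Siegel series. That series is by definition a Fourier series, so Parseval's identity gives its mean
square at once. Second, the coefficients of $H_p(t)$ are nonnegative. Hence the single value
$H_p(1)$ also controls the Euler product as $s$ approaches the pole. We do not recover the closed
formula of \cite{KKY} for the Rankin--Selberg series at all $s$, since the period does not need it.

The first observation is an instance of a familiar principle in representation theory: Jacquet
integrals are Fourier transforms, and so are compatible with the unitary structure of a principal
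series (compare \cite[Section 6.3]{SV}). As far as we know, it has not been used for the present
problem. We use no result of \cite{KKY}. The classical results on which we rely are stated where
they are needed.

Section 2 collects the preliminaries. Section 3 proves a weighted mass formula by one adelic
unfolding, and Section 4 relates the period to a residue. In Section 5 we recall the lift and
obtain the Euler product. Section 6 contains the two observations above, and Section 7 completes
the proof.

\smallskip
\noindent{\bf Notation.}
We write $\Af$ for the finite adeles of $\QQ$. We put $\mathbf e(x)=\exp(2\pi\sqrt{-1}x)$ and use
the same symbol for the corresponding character of $\QQ_p/\ZZ_p\subset\QQ/\ZZ$. For a prime $p$ put
\[
D_p(w)=(1-p^{-1}w)(1-p^{-5}w)(1-p^{-9}w).
\]
We also put
\[
\mu=\frac{691}{2^{15}\cdot3^6\cdot5^2\cdot7^2\cdot13},\qquad
\frkz=\frac{\zeta(5)\zeta(9)}{\zeta(10)\zeta(14)\zeta(18)}.
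\]

\section{The exceptional Jordan algebra and the exceptional domain}

We refer to \cite{Bai} and \cite[Sections 2, 3]{KY} for the following objects. Let $\frko$ be the
order of integral Cayley numbers, with norm $N$ and trace $\Tr$. For a commutative ring $R$, let
$\frkJ(R)$ be the module of matrices
\[
T=\begin{pmatrix}a&x&y\\ \bar x&b&z\\ \bar y&\bar z&c\end{pmatrix},
\qquad a,b,c\in R,\quad x,y,z\in\frko\otimes R,
\]
with the cubic form
\[
\det T=abc-aN(z)-bN(y)-cN(x)+\Tr((xz)\bar y).
\]
Let $\frkJ(R)^\times$ be the set of $T$ with $\det T\in R^\times$. Let $\Omega\subset\frkJ(\RR)$ be
the cone of positive definite elements, and put $\frkJ(R)_{>0}=\frkJ(R)\cap\Omega$ for $R=\ZZ,\QQ$.
The lattice $\frkJ(\ZZ)$ is self-dual for the trace form $(\ ,\ )$. On $\frkJ(\RR)$ and
$\frkJ(\QQ_p)$ we always use the self-dual measures, so that $\frkJ(\RR)/\frkJ(\ZZ)$ and
$\frkJ(\ZZ_p)$ have volume $1$.

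Let $\calm(R)$ be the group of $g\in GL(\frkJ(R))$ which multiply the cubic form by a unit
$\nu(g)$. It is stable under taking adjoints. The character $\nu$ has the section
\begin{equation}\label{section}
t\longmapsto\bigl[(a,b,c,x,y,z)\mapsto(ta,tb,t^{-1}c,tx,y,z)\bigr].
\end{equation}
Its kernel $\calm'$ is simply connected of type $E_6$, and $\calm'(\RR)$ is noncompact and
preserves $\Omega$. The stabilizer $\calu$ of $1_3$ in $\calm$ is of type $F_4$, and $\calu(\RR)$
is compact. Put
\[
K=\prod_p\calm(\ZZ_p),\qquad M^+=\{g\in\calm(\QQ)\mid\nu(g)>0\},\qquad
\Lambda=K\cap M^+=\calm'(\ZZ).
\]
For $T\in\frkJ(\QQ)_{>0}$ let $\epsilon(T)$ be the order of its stabilizer in $\Lambda$.

Completing squares diagonalizes any element of $\frkJ(\QQ)_{>0}$ under $\calm(\QQ)$. By the
elementary divisor theorem (cf.\ \cite{Bai}, \cite{Kar1}), any $B\in\frkJ(\QQ_p)$ is
$\calm(\ZZ_p)$-equivalent to some $\mathrm{diag}(b_1,b_2,b_3)$, and the $|b_i|_p$ are unique up to
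order. The next lemma is well known (cf.\ \cite{Mars}).

\begin{lemma}\label{lem.orbits}
\begin{itemize}
\item[(1)] $M^+\cdot1_3=\frkJ(\QQ)_{>0}$, and $\calm(R)\cdot1_3=\frkJ(R)^\times$ for
$R=\ZZ_p,\QQ_p$.
\item[(2)] $\calm(\Af)=KM^+$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) It suffices to move a diagonal element to $1_3$. Let $n=N(u)$ be a unit. By the Moufang
identity $(ux)(zu)=u(xz)u$, the map
\[
(a,b,c,x,y,z)\longmapsto(a,\ n^{-1}b,\ c,\ n^{-1}ux,\ n^{-1}uyu,\ n^{-1}zu)
\]
multiplies $\det$ by $n^{-1}$. By cyclic symmetry we may thus divide any one diagonal entry by $n$.
By the four squares theorem, $n$ can be any element of $\QQ_{>0}$, $\ZZ_p^\times$ or
$\QQ_p^\times$, respectively.

(2) Strong approximation \cite[Theorem 7.12]{PR} says that $\calm'(\QQ)$ is dense in
$\calm'(\Af)$. Now use \eqref{section} and $\Af^\times=(\prod_p\ZZ_p^\times)\,\QQ_{>0}$.
\end{proof}

We need two classical integrals of the determinant. The first is Gindikin's
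\cite[Chapter VII]{FK}: for $s>8$ and $W\in\Omega+\sqrt{-1}\,\frkJ(\RR)$,
\begin{equation}\label{gindikin}
\int_\Omega e^{-(W,Y)}\det(Y)^{s-9}\,dY=\frac{\Gamma_\Omega(s)}{\det(W)^{s}},\qquad
\Gamma_\Omega(s)=(2\pi)^{12}\prod_{i=0}^2\Gamma(s-4i).
\end{equation}
The second is Igusa's (\cite{Ig1}, \cite[Chapter 10]{Ig2}), of which we use only the first two
coefficients:
\begin{equation}\label{igusa}
\int_{\frkJ(\ZZ_p)}t^{\ord_p(\det T)}\,dT=\frac{D_p(1)}{D_p(t)}
=D_p(1)\bigl(1+(p^{-1}+p^{-5}+p^{-9})t+\cdots\bigr).
\end{equation}

For $B\in\frkJ(\QQ_p)$ as above put $\kappa_p(B)=\prod_i\max(1,|b_i|_p)$. This depends only on $B$
modulo $\frkJ(\ZZ_p)$. The Siegel series of $T\in\frkJ(\ZZ_p)$ is
\begin{equation}\label{siegel}
S_p(s,T)=\sum_{B\in\frkJ(\QQ_p)/\frkJ(\ZZ_p)}\kappa_p(B)^{-s}\,\mathbf e((T,B)).
\end{equation}
Let $\mathbf P$ be the Siegel parabolic subgroup of $\mathbf G$ and $\mathbf N\simeq\frkJ$ its
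unipotent radical. Then $S_p(s,0)$ is the intertwining integral over $\mathbf N(\QQ_p)$ of the
spherical vector of the split group $\mathbf G(\QQ_p)$. By the Gindikin--Karpelevich formula
\cite{La}, it converges for $s>17$ and equals the product of $(1-p^{h-1-s})/(1-p^{h-s})$ over the
heights $h$ of the $27$ roots of $\mathbf N$. These heights are $1,\dots,17$; $5,\dots,13$; and
$9$. Thus
\begin{equation}\label{GK}
S_p(s,0)=\prod_{i=0}^2\frac{1-p^{4i-s}}{1-p^{4i+9-s}}\qquad(s>17).
\end{equation}

The exceptional domain is $\frkT=\{Z=X+\sqrt{-1}\,Y\mid X\in\frkJ(\RR),\ Y\in\Omega\}$. For a cusp
form $F$ of weight $2k$ for $\Gamma$ we put
\begin{equation}\label{petersson}
\langle F,F\rangle=\int_{\Gamma\backslash\frkT}|F(Z)|^2\det(Y)^{2k}\,d^*Z,\qquad
d^*Z=2^{-12}\,\frac{dX\,dY}{\det(Y)^{18}}.
\end{equation}
The factor $2^{-12}$ is inserted to agree with \cite[Section 4]{KKY}. There $dX$ gives volume $1$
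to $\frkJ(\RR)/\frkJ(\ZZ)$, while $dY$ is the measure for which \eqref{gindikin} holds with
$\pi^{12}$ in place of $(2\pi)^{12}$.

\section{A weighted mass formula}

By Gross \cite{Gr} and Elkies--Gross \cite{EG}, the elements of $\frkJ(\ZZ)_{>0}$ of determinant
$1$ form two $\Lambda$-orbits, and the sum of $\epsilon(T)^{-1}$ over these orbits is
\begin{equation}\label{gross}
\frac1{2^{15}\cdot3^6\cdot5^2\cdot7}+\frac1{2^{12}\cdot3^5\cdot7^2\cdot13}=\mu.
\end{equation}
No other mass has to be computed, because the positive rational elements form a single
$M^+$-orbit. The argument is the usual adelic unfolding (cf.\ \cite{We}).

\begin{proposition}\label{prop.mass}
For each $p$ let $\phi_p\ge0$ be an $\calm(\ZZ_p)$-invariant function on $\frkJ(\QQ_p)^\times$
which equals $1$ on $\frkJ(\ZZ_p)^\times$. Then, as an identity in $[0,\infty]$,
\[
\sum_{T\in\Lambda\backslash\frkJ(\QQ)_{>0}}\frac{\prod_p\phi_p(T)}{\epsilon(T)}
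=\mu\prod_p\frac1{D_p(1)}\int_{\frkJ(\QQ_p)^\times}\phi_p(T)\,\frac{dT}{|\det T|_p^{9}}.
\]
\end{proposition}

\begin{proof}
Put $\phi=\prod_p\phi_p$. The groups $\calm(\Af)$ and $\calu(\Af)$ are unimodular, and
$\calu(\QQ)$ is discrete in them because $\calu(\RR)$ is compact. Give $K$ volume $1$. We compute
\[
I=\int_{\calm(\Af)/\calu(\QQ)}\phi(g\cdot1_3)\,dg
\]
in two ways. By Lemma \ref{lem.orbits},
\[
K\backslash\calm(\Af)/\calu(\QQ)=\Lambda\backslash M^+/\calu(\QQ)
=\Lambda\backslash\frkJ(\QQ)_{>0}.
\]
For $g\in M^+$, the stabilizer in $K$ of the coset $g\,\calu(\QQ)$ has order $\epsilon(g\cdot1_3)$,
so the $K$-orbit of this coset has volume $\epsilon(g\cdot1_3)^{-1}$. Hence $I$ is the left-hand
side.

By Lemma \ref{lem.orbits} (1), $\calm(\Af)/\calu(\Af)$ is the restricted product of the sets
$\frkJ(\QQ_p)^\times$ with respect to the $\frkJ(\ZZ_p)^\times$. The measure
$D_p(1)^{-1}|\det T|_p^{-9}dT$ is $\calm(\QQ_p)$-invariant, and it gives $\frkJ(\ZZ_p)^\times$
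volume $1$ by \eqref{igusa}. Integrating first over $\calu(\Af)/\calu(\QQ)$, we find that $I$ is
the product over $p$ on the right-hand side times a constant independent of $\phi$. Take for each
$\phi_p$ the characteristic function of $\frkJ(\ZZ_p)^\times$. Then \eqref{gross} shows that the
constant is $\mu$.
\end{proof}

\section{Residue of the Rankin--Selberg series}

This section is the standard Rankin--Selberg method, as in \cite[Section 4]{KKY}. We include the
computation of the residue because the constant in Theorem \ref{th.main} depends on it.

Let $j(g,Z)$ be the canonical factor of automorphy and $\Gamma_\infty=\Gamma\cap\mathbf P(\QQ)$.
We recall the following facts (cf.\ \cite{Bai}, \cite{Kim}). Elements of $\mathbf P(\QQ)$ act on
$\frkT$ by maps $Z\mapsto mZ+B$ with $m\in M^+$ and $B\in\frkJ(\QQ)$, and their factors of
automorphy are constant. The group $\Gamma_\infty$ gives exactly the maps with $m\in\Lambda$ and
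$B\in\frkJ(\ZZ)$. We have
\[
\Gamma_\infty\backslash\Gamma=\mathbf P(\QQ)\backslash\mathbf G(\QQ),\qquad
\mathbf G(\QQ)=\coprod_{r=0}^3\mathbf P(\QQ)\iota_r\mathbf P(\QQ).
\]
Here $\iota_0=1$, and for $r\ge1$ the element $\iota_r$ is the partial inversion in the upper left
$r\times r$ block $Z_r$ of $Z$, so that $|j(\iota_r,Z)|=|\det Z_r|$. The cosets
$\Gamma_\infty\gamma$ in the cell $r=3$ are indexed by $B\in\frkJ(\QQ)$, and for them
\begin{equation}\label{bigcell}
|j(\gamma,Z)|=|\det(Z+B)|\prod_p\kappa_p(B).
\end{equation}

The Eisenstein series
\[
E(Z,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\det(\mathrm{Im}\,\gamma Z)^s
=\det(Y)^s\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}|j(\gamma,Z)|^{-2s}
\]
converges for $\mathrm{Re}(s)>9$ and continues meromorphically. Near $s=9$ the function
$(s-9)E(Z,s)$ is holomorphic and of moderate growth uniformly in $s$, and its value $\rho$ at
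$s=9$ is independent of $Z$ (see \cite{Kim}, and \cite{MW} for the general theory).

\begin{lemma}\label{lem.residue}
$\displaystyle\rho=\frac{\pi^{15}\,\frkz}{2^{13}\cdot4!\cdot8!}$.
\end{lemma}

\begin{proof}
Let $s>9$ and $y>0$. We integrate $E(X+\sqrt{-1}\,y1_3,s)$ over $\frkJ(\RR)/\frkJ(\ZZ)$. For a
coset in the $r$-th cell, $|j(\gamma,Z)|$ is a constant multiple of some $|\det(mZ+B)_r|$. The
contribution of its $\mathbf N(\ZZ)$-orbit therefore unfolds to a multiple, independent of $y$, of
\[
y^{3s}\int\bigl|\det\bigl(X'+\sqrt{-1}\,y\,(m1_3)_r\bigr)\bigr|^{-2s}\,dX'.
\]
Here $X'$ runs over the real vector space of $r\times r$ blocks, of dimension $n_r=0,1,10,27$ for
$r=0,1,2,3$. Replacing $X'$ by $yX'$ gives
\[
\int_{\frkJ(\RR)/\frkJ(\ZZ)}E(X+\sqrt{-1}\,y1_3,s)\,dX=\sum_{r=0}^3c_r(s)\,y^{(3-2r)s+n_r}.
\]
At $s=9$ the exponents are $27,10,1,0$. They are distinct and $\rho$ does not depend on $y$, so
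$\rho=\lim_{s\downarrow9}(s-9)c_3(s)$. By \eqref{bigcell} and \eqref{GK},
\[
c_3(s)=\prod_{i=0}^2\frac{\zeta(2s-4i-9)}{\zeta(2s-4i)}\cdot
\int_{\frkJ(\RR)}|\det(X+\sqrt{-1}\,1_3)|^{-2s}\,dX.
\]
The product of zeta functions has residue $\frkz/2$ at $s=9$. The integral tends to its value at
$s=9$ by monotone convergence. By \eqref{gindikin}, the function $e^{-2\pi(1_3,Y)}$ on $\Omega$,
extended by zero, has Fourier transform
$(2\pi)^{-27}\Gamma_\Omega(9)\det(1_3-\sqrt{-1}X)^{-9}$ and squared $L^2$-norm
$(4\pi)^{-27}\Gamma_\Omega(9)$. By Plancherel's theorem the integral at $s=9$ is therefore
$\pi^{27}/\Gamma_\Omega(9)=\pi^{15}/(2^{12}\cdot4!\cdot8!)$.
\end{proof}

For a cusp form $F(Z)=\sum_{T\in\frkJ(\ZZ)_{>0}}a_F(T)\mathbf e((T,Z))$ of weight $2k$ for
$\Gamma$, put
\[
R(s,F)=\sum_{T\in\Lambda\backslash\frkJ(\ZZ)_{>0}}\frac{|a_F(T)|^2}{\epsilon(T)\det(T)^s}.
\]

\begin{proposition}\label{prop.RS}
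We have
\[
\rho\,\langle F,F\rangle
=2^{-12}(4\pi)^{-6k}\,\Gamma_\Omega(2k)\lim_{\sigma\downarrow0}\sigma R(2k+\sigma,F).
\]
\end{proposition}

\begin{proof}
Let $\sigma>0$. Unfold the Eisenstein series and integrate over $X$. Then collect the $T$ into
$\Lambda$-orbits and apply \eqref{gindikin}, noting that $\Lambda$ acts faithfully on $\Omega$ and
is stable under adjoints. All terms are nonnegative, and we obtain
\begin{align*}
&\int_{\Gamma\backslash\frkT}|F(Z)|^2\det(Y)^{2k}E(Z,9+\sigma)\,d^*Z\\
&\qquad=2^{-12}\int_{\Lambda\backslash\Omega}\sum_{T\in\frkJ(\ZZ)_{>0}}
|a_F(T)|^2e^{-4\pi(T,Y)}\det(Y)^{2k+\sigma-9}\,dY\\
&\qquad=2^{-12}(4\pi)^{-6k-3\sigma}\,\Gamma_\Omega(2k+\sigma)\,R(2k+\sigma,F).
\end{align*}
Multiply by $\sigma$ and let $\sigma\downarrow0$. The rapid decay of $F$ allows us to take the
limit inside the first integral.
\end{proof}

\section{The Ikeda type lift and its Rankin--Selberg series}

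Write the $p$-th Fourier coefficient of $f$ as $p^{(2k-9)/2}(\alpha_p+\alpha_p^{-1})$. Deligne's
theorem gives $|\alpha_p|=1$. Put
\[
L_p(s)=\{(1-\alpha_p^2p^{-s})(1-p^{-s})(1-\alpha_p^{-2}p^{-s})\}^{-1}.
\]
Then $L(s,\Sym)=\prod_pL_p(s)$ for $\mathrm{Re}(s)>1$, and this function extends holomorphically
to $s=1$ (cf.\ \cite{Z}).

Let $T\in\frkJ(\ZZ_p)$ be nonsingular and $d=\ord_p(\det T)$. By Karel (\cite{Kar1}, \cite{Kar2};
see \cite[Section 6]{KY}) there is a polynomial $f_T^p$ such that
\begin{equation}\label{karel}
S_p(s,T)=D_p(w)f_T^p(w)\quad(w=p^{9-s}),\qquad w^df_T^p(w^{-1})=f_T^p(w).
\end{equation}
By \eqref{siegel}, $f_T^p$ depends only on the $\calm(\ZZ_p)$-orbit of $T$, and $f_T^p(0)=1$. The
functional equation then gives
\begin{equation}\label{small}
f_T^p(w)=1\ \text{ if }d=0,\qquad f_T^p(w)=1+w\ \text{ if }d=1.
\end{equation}
The lift $F_f$ is defined by its Fourier coefficients
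\[
a_{F_f}(T)=\det(T)^{(2k-9)/2}\prod_p\alpha_p^{-\ord_p(\det T)}f_T^p(\alpha_p^2)
\qquad(T\in\frkJ(\ZZ)_{>0}).
\]
It is a cusp form of weight $2k$ for $\Gamma$ by \cite[Theorem 1.1]{KY}. Put
\[
H_p(t)=\frac1{D_p(1)}\int_{\frkJ(\ZZ_p)}|f_T^p(\alpha_p^2)|^2\,t^{\ord_p(\det T)}\,dT,
\]
where the null set $\det T=0$ is ignored. This is a power series in $t$ with nonnegative
coefficients.

\begin{proposition}\label{prop.euler}
For $\sigma>0$ we have $R(2k+\sigma,F_f)=\mu\prod_pH_p(p^{-\sigma})$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop.mass} with $\phi_p(T)=|f_T^p(\alpha_p^2)|^2\,|\det T|_p^{9+\sigma}$ for
$T\in\frkJ(\ZZ_p)$, and $\phi_p(T)=0$ otherwise.
\end{proof}

\section{Explicit formula for $H_p(1)$}

\begin{theorem}\label{th.parseval}
$H_p(1)=S_p(18,0)\,L_p(1)L_p(5)L_p(9)$.
\end{theorem}

\begin{proof}
By self-duality, the functions $T\mapsto\mathbf e((T,B))$ with $B\in\frkJ(\QQ_p)/\frkJ(\ZZ_p)$ are
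the distinct characters of the compact group $\frkJ(\ZZ_p)$. Put $w=\alpha_p^2$ and consider the
Fourier series
\[
\sum_{m\ge0}(p^{-9}w)^m\sum_{\kappa_p(B)=p^m}\mathbf e((T,B)),
\]
whose inner sums are finite. Since $|w|=1$, the sum of the squared absolute values of its
coefficients is $\sum_B\kappa_p(B)^{-18}=S_p(18,0)$, which is finite by \eqref{GK}. So the series
converges in $L^2(\frkJ(\ZZ_p))$. For each nonsingular $T$, \eqref{karel} says that the sum over
$m$ terminates and equals $D_p(w)f_T^p(w)$. This function is therefore the $L^2$-limit, and
Parseval's identity reads
\[
|D_p(w)|^2\int_{\frkJ(\ZZ_p)}|f_T^p(w)|^2\,dT=S_p(18,0).
\]
It remains to note that $D_p(1)\,|D_p(\alpha_p^2)|^2=\{L_p(1)L_p(5)L_p(9)\}^{-1}$.
\end{proof}

Put $\lambda_p=|1+\alpha_p^2|^2=2+\alpha_p^2+\alpha_p^{-2}$. All implied constants below are
absolute.

\begin{corollary}\label{cor.tail}
For $0\le t\le1$ we have $H_p(t)=1+\lambda_pp^{-1}t+O(p^{-2})$.
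\end{corollary}

\begin{proof}
Write $H_p(t)=\sum_mh_mt^m$. By \eqref{igusa} and \eqref{small},
\[
h_0=1,\qquad h_1=\lambda_p(p^{-1}+p^{-5}+p^{-9}).
\]
By \eqref{GK} we have $S_p(18,0)=1+p^{-1}+O(p^{-2})$, so Theorem \ref{th.parseval} gives
$H_p(1)=1+\lambda_pp^{-1}+O(p^{-2})$. Since every $h_m$ is nonnegative,
\[
0\le\sum_{m\ge2}h_mt^m\le H_p(1)-h_0-h_1=O(p^{-2}).\qedhere
\]
\end{proof}

\section{Explicit formula for the period}

\begin{proof}[Proof of Theorem \ref{th.main}]
For $\sigma\ge0$ put
\[
G_p(\sigma)=H_p(p^{-\sigma})\,(1-p^{-1-\sigma})\,L_p(1+\sigma)^{-1}.
\]
The product of the last two factors is $1-\lambda_pp^{-1-\sigma}+O(p^{-2})$. By Corollary
\ref{cor.tail}, $G_p(\sigma)=1+O(p^{-2})$. Hence $G(\sigma)=\prod_pG_p(\sigma)$ converges uniformly
and is continuous on $\sigma\ge0$. By Theorem \ref{th.parseval} and \eqref{GK},
\[
G(0)=\prod_p(1-p^{-1})S_p(18,0)L_p(5)L_p(9)=\frkz\,L(5,\Sym)L(9,\Sym).
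\]
Proposition \ref{prop.euler} says that
$R(2k+\sigma,F_f)=\mu\,\zeta(1+\sigma)L(1+\sigma,\Sym)\,G(\sigma)$ for $\sigma>0$. Therefore
\begin{equation}\label{limit}
\lim_{\sigma\downarrow0}\sigma R(2k+\sigma,F_f)=\mu\,\frkz\prod_{i=1}^3L(4i-3,\Sym).
\end{equation}
Insert this and Lemma \ref{lem.residue} in Proposition \ref{prop.RS}. The factor $\frkz$ cancels,
and we get
\[
\frac{\langle F_f,F_f\rangle}{\prod_{i=1}^3L(4i-3,\Sym)}
=2^{13-12k}\cdot4!\cdot8!\cdot\mu\cdot\frac{(2k-1)!\,(2k-5)!\,(2k-9)!}{\pi^{6k+3}}.
\]
Since $4!\cdot8!=2^{10}\cdot3^3\cdot5\cdot7$, the right-hand side is $\gamma_k^*\pi^{-6k-3}$.
\end{proof}

\begin{remark}\label{rem.constant}
Theorem \ref{th.parseval} agrees with the Euler factor found in \cite[Section 7]{KKY}, and
\eqref{limit} agrees with \cite[Theorem 8.1]{KKY}. The only discrepancy is the value of $\rho$. Put
$\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$ and
\[
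\Xi=\frac{\xi(5)\xi(9)}{\xi(10)\xi(14)\xi(18)}=\frac{7\,\pi^{15}\,\frkz}{2^{10}\cdot4!\cdot8!}.
\]
Lemma \ref{lem.residue} says that $\rho=\Xi/56$. In \cite{KKY}, Theorem 4.1 states the value
$\Xi/28$, while the residue formula of Theorem 4.2, from which $\gamma_k$ is computed, uses
$\Xi/4$. Putting $\Xi/4$ in place of $\rho$ in the proof above yields exactly the printed constant
$\gamma_k=\gamma_k^*/14$.

The value $\Xi/56$ can be checked independently. Kim's functional equation \cite{Kim}, as quoted
in \cite[Theorem 4.1]{KKY}, says that
\[
(2s-2)(2s-4)\,\xi(2s)\xi(2s-4)\xi(2s-8)\,E(Z,s)
\]
is invariant under $s\mapsto9-s$. Since $c_0(s)=1$ in the proof of Lemma \ref{lem.residue}, this
forces
\[
c_3(s)=\frac{(s-7)(s-8)}{(s-1)(s-2)}\cdot
\frac{\xi(2s-9)\xi(2s-13)\xi(2s-17)}{\xi(2s)\xi(2s-4)\xi(2s-8)}.
\]
At $s=9$ the rational factor is $1/28$ and $\xi(2s-17)$ has residue $1/2$. So again
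$\rho=\Xi/56$.
\end{remark}

\end{document}
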